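\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathcal X}
\newcommand\LL{\mathcal L}
\newcommand\II{\mathcal I}
\newcommand\UU{\mathcal U}
\newcommand\T{\mathsf T}
\newcommand\bL{\mathbb L}
\newcommand\bT{\mathbb T}
\newcommand\Ga{\mathbb G_a}
\newcommand\Gm{\mathbb G_m}
\newcommand\pt{\mathrm{pt}}
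\newcommand\pr{\mathrm{pr}}
\newcommand\ee{\mathbf e}
\newcommand\uMap{\underline{\mathsf{Map}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[A global HKR theorem for analytic Artin stacks]{A Global Hochschild-Kostant-Rosenberg Theorem for Analytic Artin Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a derived complex analytic Artin stack, possibly a higher one. We construct an everywhere defined exponential map from its shifted tangent stack to its loop stack, and determine when this map is an equivalence. We then describe the whole loop stack. If $\X$ is a $1$-stack with perfect cotangent complex and algebraic isotropy, its loop stack is the quotient of an open substack of the shifted tangent stack of the orbifold inertia by an explicit \'etale groupoid of rational cocharacters. The \'etale covering exists for higher stacks too, and without perfectness the result holds at each finite level of truncation. Examples show that the hypotheses cannot be dropped. We also prove a formal version, with twisted sectors, in every rational derived algebraic context.
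\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hochschild-Kostant-Rosenberg Theorem \cite{HKR} computes the Hochschild homology of a smooth commutative algebra as its algebra of differential forms. In characteristic zero it has a geometric form, due to Ben-Zvi and Nadler \cite{BZN}: the loop stack $\LL\X=\uMap(S^1,\X)$ of a derived scheme is equivalent to the shifted tangent stack $\T\X[-1]$. Kelly, Kremnizer and Mukherjee \cite[Theorem 1.2]{KKM} proved this equivalence for schemes relative to a rational derived algebraic context, and in particular for derived analytic schemes. For derived analytic spaces it was also obtained by Ant\'onio, Petit and Porta \cite{APP}. For stacks it is false. If $\X=BG$, the two sides are the adjoint quotients $G/G$ and $\mathfrak g/G$.

Three kinds of substitute are known. First, for algebraic Artin stacks the two sides agree after formal completion along $\X$ \cite[Theorem 6.9]{BZN}, and Chen \cite{Chen} treats the completions at other semisimple classes for quotient stacks. The extension of the formal theorem to general contexts is proposed in \cite[Section 11.2]{KKM}. Second, Fu, Porta, Scherotzke and Sibilla \cite{FPSS}, extending \cite{ACH}, identify the whole loop stack of a derived Deligne-Mumford stack with the shifted tangent stack of its \emph{orbifold inertia}. They remark that they know of no evidence for a statement about Artin stacks better than the formal one. Third, Kaubrys \cite{Kau} constructs an analytic exponential map for several moduli stacks of objects in $2$-Calabi-Yau categories, and shows that it is \'etale and surjective on an open locus. He leaves a general construction open, and points out that surjectivity fails for groups other than $\mathrm{GL}_n$.

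In this article, we prove an HKR theorem for the whole loop stack of a complex analytic Artin stack. The simplest instance is the formula $\C^\times=(\mu_\infty\times\C)/\Q$, given by $(t,\xi)\mapsto te^{\xi}$. In general a loop is written as $t\exp(\xi)$, with $t$ of finite order and $\xi$ an infinitesimal automorphism fixed by $t$. If the eigenvalues of $(t,\xi)$ on the tangent complex avoid certain resonances, this expression deforms uniquely with the loop, and two such expressions differ by a rational cocharacter. The picture is close in spirit to the way Block and Getzler \cite{BG} glue equivariant differential forms on the fixed loci of a compact group.

We now go through the sections and state the results.

Section \ref{sec:prelim} recalls derived complex analytic geometry in the formalism of Lurie and Porta-Yu \cite{PY}. Section \ref{sec:obstruction} gives a criterion for a map of mapping stacks to be \'etale. In Section \ref{sec:formal} we prove the formal statement expected in \cite{KKM}, together with its twisted sectors, for prestacks having an obstruction theory. Write $C_r=\Z/r$ and $I^{(r)}\X=\uMap(BC_r,\X)$.

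\begin{theorem}\label{thm:A}
Let $\X$ be a nilcomplete prestack with an obstruction theory, relative to a rational derived algebraic context. For each $r\ge1$, the formal completions of $\LL\X$ and of $\T(I^{(r)}\X)[-1]$ along $I^{(r)}\X$ are naturally equivalent. If $\X$ takes discrete values on discrete algebras, then $\LL\X\cong\T\X[-1]$.
\end{theorem}

The remaining sections are complex analytic. In Section \ref{sec:exp} we prove a form of Lie's second theorem for arbitrary Artin stacks: $\T\X[-1]\cong\uMap(B\Ga,\X)$, where $\Ga$ is the \emph{analytic} additive group. Restriction along $\Z\subset\Ga$ then defines the exponential map, and Section \ref{sec:resonance} computes its derivative. For a point $x$ of $\X$, let $\bT_x$ be the tangent complex and $\pi_i(\X,x)$ the homotopy sheaves, and put $G_x=\pi_1(\X,x)$ and $\mathfrak g_x=H^{-1}(\bT_x)$.

\begin{theorem}\label{thm:B}
For every derived complex analytic Artin stack $\X$, of any geometric level, there is a map $\exp\colon\T\X[-1]\to\LL\X$ over $\X$, natural in $\X$, with the following properties.
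\begin{enumerate}
\item It induces an equivalence of tangent complexes at a point $(x,\xi)$, $\xi\in\mathfrak g_x$, if and only if no eigenvalue of $\xi$ on $H^*(\bT_x)$ lies in $2\pi i\Z\setminus\{0\}$.
\item It is an equivalence if and only if, for every $x$, the sheaf $G_x$ is a connected and simply connected complex Lie group acting unipotently on $H^*(\bT_x)$, and $\pi_i(\X,x)$ is a vector group for $i\ge2$.
\end{enumerate}
\end{theorem}

Our main result is proved in Section \ref{sec:main}. Put
\[
\II_n\X=\colim_r\uMap\bigl(B(C_r\times(\C/r\Z)^n),\X\bigr),
\]
with $r$ ordered by divisibility. Thus $\II_0\X$ is the orbifold inertia of \cite{FPSS}, which Kinjo \cite{Kin} calls the torsion loop stack. Since $\C/r\Z\cong\Gm$, the stack $\II_n\X$ classifies a torsion loop together with $n$ rational cocharacters, all commuting; compare the graded points of \cite{HL}. In Section \ref{sec:resonance} we make the stacks $\T(\II_n\X)[-1]$ into a simplicial stack over $\LL\X$, equivariantly for loop rotation, and define \emph{non-resonant loci} $\UU_n\subset\T(\II_n\X)[-1]$. A point $(x,t,\xi)$ lies in $\UU_0$ when $(1,0)$ is the only possible joint eigenvalue $(\zeta,\lambda)$ of $(t,\xi)$ on $H^*(\bT_x)$ with $\zeta e^\lambda=1$.

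\begin{theorem}\label{thm:C}
Let $\X$ be a derived complex analytic Artin stack with perfect cotangent complex. Then $\UU_n$ is open in $\T(\II_n\X)[-1]$ and \'etale over $\LL\X$.
\begin{enumerate}
\item If every $G_x$ is an algebraic group acting algebraically on $H^*(\bT_x)$, then $\UU_0\to\LL\X$ is an epimorphism.
\item If every $G_x$ is a complex Lie group and every $\pi_i(\X,x)$, $i\ge2$, is a vector group, then $\UU_\bullet$ is the \v Cech nerve of $\UU_0\to\LL\X$.
\end{enumerate}
Under both hypotheses, $\UU_1\rightrightarrows\UU_0$ is an \'etale groupoid and there is an $S^1$-equivariant equivalence
\[
\LL\X\cong[\UU_0/\UU_1].
\]
\end{theorem}

This applies to the analytification of any derived Artin $1$-stack locally of finite presentation over $\C$ with quasi-compact separated diagonal. No quotient presentation is needed, and the stabilisers need not be affine. Theorem \ref{thm:main} is a more precise statement which also covers non-perfect cotangent complexes. For Deligne-Mumford stacks with finite stabilisers the groupoid is trivial and we get the analytic form of the theorem of \cite{FPSS}. For derived complex spaces we get back $\LL\X\cong\T\X[-1]$. The examples in Section \ref{subsec:examples} show that perfectness, the hypothesis in (1), and the hypothesis on higher homotopy in (2) cannot be omitted.

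\section{Preliminaries from derived analytic geometry}\label{sec:prelim}

In this section, we fix the setting used everywhere except in Section \ref{sec:formal}. Complexes are indexed cohomologically.

\subsection{Analytic stacks}
A \emph{stack} is a hypercomplete sheaf of spaces on derived Stein spaces, and epimorphisms of stacks are effective epimorphisms. An \emph{Artin stack} is a stack which is $n$-geometric for some $n$, with respect to smooth maps. Artin stacks are closed under finite limits. A derived Stein space $S$ is \emph{$k$-truncated} if $\pi_j\mathcal O_S=0$ for $j>k$. We allow $k=\infty$, and say \emph{classical} for $k=0$. The restriction of a stack $F$ to classical Stein spaces is denoted $t_0F$. If $\X$ is Artin, then $t_0\X$ is a classical Artin stack, and its values are $m$-truncated for some $m$. A \emph{fat point} is the spectrum of a finite-dimensional local $\C$-algebra, and $D=\Spec\C[\epsilon]/\epsilon^2$.

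For a connective coherent module $M$ on $S$, let $S[M]$ be the split square-zero extension. A \emph{square-zero extension of $S$ by $M$} is a pushout $S\amalg_{S[M[1]]}S$ of derived Stein spaces, along a derivation and the zero derivation. A stack is \emph{inf-cartesian} if it sends these pushouts to pullbacks. It is \emph{nilcomplete} if $F(S)\cong\lim_jF(t_{\le j}S)$ for all $S$.

\begin{theorem}[{\cite[Theorem 1.1, Sections 5 and 7]{PY}}]\label{thm:PY}
For $j\geq1$ the map $t_{\le j-1}S\to t_{\le j}S$ is a square-zero extension by $\pi_j(\mathcal O_S)[j]$. Every Artin stack $\X$ is inf-cartesian and nilcomplete, and has a global cotangent complex.
\end{theorem}

The last assertion means the following. To $x\colon S\to\X$ is attached a complex $\bL_x$, bounded above and with coherent cohomology, whose formation commutes with pullback. The space of extensions of $x$ to $S[M]$ is $\Map(\bL_x,M)$. Cotangent complexes are compatible with analytification \cite[Section 5]{PY}. In particular, as in algebraic geometry, a closed immersion of fat points is a composite of square-zero extensions by $\C$.

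\subsection{Isotropy}
Let $x\colon\pt\to\X$ be a point of an Artin stack and $\bT_x$ the dual of $\bL_x$. Each $H^q(\bT_x)$ is finite-dimensional. Let $\pi_i(\X,x)$ be the homotopy sheaves of $t_0\X$. The sheaf of groups $G_x=\pi_1(\X,x)$ acts linearly on each $H^q(\bT_x)$. The map $\pt\to D$ has a retraction, and neither space has non-trivial covers. Hence there are $G_x$-equivariant isomorphisms
\begin{equation}\label{eq:Lie}
H^{-i}(\bT_x)\cong\ker\bigl(\pi_i(\X,x)(D)\to\pi_i(\X,x)(\pt)\bigr),\qquad i\ge1.
\end{equation}
So if $\pi_i(\X,x)$ is a complex Lie group, its Lie algebra is $H^{-i}(\bT_x)$.

\begin{definition}
An Artin stack $\X$ has \emph{algebraic isotropy} if each $G_x$ is the analytification of an algebraic group of finite type which acts algebraically on every $H^q(\bT_x)$. It is \emph{special} if each $G_x$ is a complex Lie group and each $\pi_i(\X,x)$, $i\ge2$, is the additive group of a finite-dimensional vector space.
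\end{definition}

The second term is adapted from To\"en \cite{Toen}. A $1$-stack whose stabilisers are complex Lie groups is special. The analytification of an algebraic Artin $1$-stack with quasi-compact separated diagonal has both properties.

\subsection{\'Etale maps}
For a stack $F$ and $s\in S$, let $F(S)_s=\colim_{V\ni s}F(V)$ be the stalk. Stalks commute with colimits and finite limits of stacks.

\begin{definition}
Let $0\le k\le\infty$. A map of stacks $F\to G$ is \emph{$k$-\'etale} if
\begin{equation}\label{eq:germ}
F(S)_s\longrightarrow F(s)\times_{G(s)}G(S)_s
\end{equation}
is an equivalence for every $k$-truncated $S$ and every $s\in S$. It is \emph{\'etale} if it is $\infty$-\'etale.
\end{definition}

For derived complex spaces, the \'etale maps are the local isomorphisms. Open immersions are \'etale. The $k$-\'etale maps are stable under composition, pullback and filtered colimits. Any map over $G$ between two stacks $k$-\'etale over $G$ is $k$-\'etale.

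\begin{lemma}\label{lem:points}
Let $F\to G$ be $k$-\'etale. If $F(\pt)\to G(\pt)$ is an equivalence (resp.\ surjective on $\pi_0$), then $F\to G$ is an equivalence (resp.\ an epimorphism) of stacks on $k$-truncated Stein spaces.
\end{lemma}

\begin{proof}
The map $F(S)_s\to G(S)_s$ is a pullback of $F(\pt)\to G(\pt)$. For hypercomplete sheaves on a topological space, both properties can be tested on stalks.
\end{proof}

\section{Obstruction Theories for Mapping Stacks}\label{sec:obstruction}

Both sides of the HKR theorem are mapping stacks. Put $\T\X=\uMap(D,\X)$ and $\Sigma D=\pt\amalg_D\pt$, the pushout being taken in stacks. Then
\[
\T\X[-1]=\X\times_{\T\X}\X=\uMap(\Sigma D,\X),\qquad \LL\X=\uMap(B\Z,\X).
\]
In this section we compare such stacks by obstruction theory. We fix an Artin stack $\X$.

\subsection{Lifting along square-zero extensions}
Let $K=\colim K_\alpha$ be a colimit of classical Stein spaces and $F=\uMap(K,\X)$. The projections $S\times K_\alpha\to S$ are flat, so $-\times K_\alpha$ preserves truncations and square-zero extensions. By Theorem \ref{thm:PY}, $F$ is therefore inf-cartesian and nilcomplete. The space of extensions of $f\in F(S)$ to $S[M]$ is $\Omega^\infty\bT_F(f;M)$, where
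\[
\bT_F(f;M)=\lim_\alpha\RHom_{S\times K_\alpha}(\bL_{f_\alpha},\pr^*M).
\]
This is exact in $M$. If $M$ is pushed forward from a closed subspace $S_0\subset S$, it equals $\bT_F(f|_{S_0};M)$. Let $\varphi\colon F\to G$ be induced by a map $K'\to K$ between two such colimits. We write $\bT_\varphi(f;M)$ for the fibre of $\bT_F(f;M)\to\bT_G(\varphi f;M)$. The next lemma is the argument of \cite[Proposition 1.4.2.6]{TV}.

\begin{lemma}\label{lem:lift}
Let $S\to S'$ be a square-zero extension by $M[j]$, with $M$ discrete and $j\ge0$. Let $f\in F(S)$, and suppose $H^m\bT_\varphi(f;M)=0$ for $m\le j+1$. Then $F(S')\to F(S)\times_{G(S)}G(S')$ has contractible fibre at every point $(f,g')$.
\end{lemma}

\begin{proof}
Let $d$ be the derivation defining $S'$. The point $d^*f\in F(S[M[j+1]])$ extends $f$, and $g'$ identifies its image in $G$ with the trivial extension. This gives a point of $\Omega^\infty(\bT_\varphi(f;M)[j+1])$. As $F$ and $G$ are inf-cartesian, the fibre in question is the space of paths from this point to $0$. By hypothesis the ambient space is contractible.
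\end{proof}

\begin{proposition}\label{prop:criterion}
Let $F^\circ\subset F$ be an open substack and $0\le k\le\infty$. Suppose that $H^m\bT_\varphi(f;M)=0$ for $m\le k+1$ whenever $S$ is a classical Stein space, $f\in F^\circ(S)$, and $M$ is a coherent sheaf.
\begin{enumerate}
\item For every $k$-truncated $S$ we have $F^\circ(S)\cong F^\circ(t_0S)\times_{G(t_0S)}G(S)$.
\item If $t_0F$ and $t_0G$ are classical Artin stacks, then $F^\circ\to G$ is $k$-\'etale.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemma \ref{lem:lift} along the Postnikov tower of $S$, and use nilcompleteness if $k=\infty$.

By (1), it suffices to check \eqref{eq:germ} for classical $S$. By Lemma \ref{lem:lift} with $j=0$, the map $t_0F^\circ\to t_0G$ has unique lifts along closed immersions of fat points. Let $Y\to Y'$ be any map of classical Artin stacks with this property. Consider a germ $(S,s)\to Y'$ and a lift of $s$ to $Y$. Choose a smooth chart $W\to S\times_{Y'}Y$ and a point $w\in W$ above the lift. The map of complex spaces $W\to S$ satisfies the infinitesimal criterion for smoothness at $w$. It therefore has a local section through $w$. Thus the map \eqref{eq:germ} for $Y\to Y'$ is surjective on $\pi_0$.

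The diagonal of the map \eqref{eq:germ} is the corresponding map for $Y\to Y\times_{Y'}Y$, which has the same lifting property. So \eqref{eq:germ} and all its iterated diagonals are surjective on $\pi_0$. Hence it is an equivalence.
\end{proof}

\subsection{Classifying stacks}\label{subsec:BA}
Let $A$ be a Stein complex Lie group, for instance $\Z$. Let $S$ be a classical Stein space, $M$ a coherent sheaf on it, and $f\colon S\times BA\to\X$ a map with restriction $x\colon S\to\X$. The complex $\mathcal H=R\mathcal Hom(\bL_x,M)$ is bounded below, and its formation commutes with flat pullback. It is therefore $A$-equivariant, where $A$ acts trivially on $S$. Its cohomology sheaves
\[
N^q(f;M)=\mathcal Ext^q(\bL_x,M)
\]
are coherent sheaves with a holomorphic action of $A$. We call such objects \emph{$A$-sheaves}. For $K\to BA$ we have
\begin{equation}\label{eq:tangent}
\bT_{\uMap(K,\X)}(f|_K;M)=R\Gamma(S\times K,\mathcal H).
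\end{equation}
For an $A$-sheaf $N$, Cartan's Theorem B identifies $R\Gamma(S\times BA,N)$ with the complex $C^\bullet(A,N)$ of holomorphic cochains on $A$ with values in the Fr\'echet space $N(S)$.

\section{Formal HKR Relative to a Derived Algebraic Context}\label{sec:formal}

In this section we prove Theorem \ref{thm:A}. The comparison passes through the unipotent loops of \cite{BZN}, and the extra factor $BC_r$ is taken from \cite{FPSS}. The later sections do not depend on this one.

Let $\mathbf C$ be a rational derived algebraic context \cite[Section 3]{KKM}. An example is the derived category of complete bornological spaces over a non-trivially valued Banach field of characteristic zero. By an \emph{algebra} we mean a connective commutative algebra in $\mathbf C$, and a \emph{prestack} is a functor from algebras to spaces. A prestack \emph{has an obstruction theory} if it is inf-cartesian and has a global cotangent complex, on all algebras and connective modules. By \cite[Section 7.4.1]{HA}, each step in the Postnikov tower of an algebra is a square-zero extension, and so is each surjection of discrete algebras whose kernel has square zero.

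For a presheaf $K$ on ordinary affine $\Q$-schemes, put
\[
\uMap(K,\X)(A)=\lim_{\Spec R\to K}\X(A\otimes_\Q R).
\]
This defines $\LL\X$ and $I^{(r)}\X$. It also defines $\T\X[-1]$, using $D=\Spec\Q[\epsilon]/\epsilon^2$. The functor $-\otimes_\Q R$ is a direct sum of copies of the identity, hence $t$-exact. So these prestacks are inf-cartesian and nilcomplete when $\X$ is, and Lemma \ref{lem:lift} holds with the same proof.

\begin{definition}
The \emph{formal completion} of a prestack $F$ along a map $Z\to F$ is
\[
A\longmapsto\colim_J\,F(A)\times_{F(\pi_0A/J)}Z(\pi_0A/J),
\]
where $J$ runs through the nilpotent ideals of $\pi_0A$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Ga^{\mathrm{alg}}$ be the additive group over $\Q$ and $K=B\Ga^{\mathrm{alg}}\times BC_r$. The inclusion $D\subset\Ga^{\mathrm{alg}}$ and the element $(1,1)$ give maps over $BC_r$
\[
\Sigma D\times BC_r\longrightarrow K\longleftarrow S^1.
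\]
Let $K'$ be either source and $\varphi\colon F=\uMap(K,\X)\to G=\uMap(K',\X)$ the induced map. Thus $G$ is $\T(I^{(r)}\X)[-1]$ or $\LL\X$. We show that $\varphi$ is an equivalence on completions along $Z=I^{(r)}\X$.

Let $B$ be a discrete algebra, $M$ a discrete $B$-module, and $f_0\in F(B)$ the image of $y\in Z(B)$. Writing $K_b$ for the fibres of $K\to BC_r$, we have
\[
\bT_F(f_0;M)=\lim_{b\in BC_r}\RHom_B\Bigl(\bL_{y(b)},\lim_{\Spec R\to K_b}M\otimes_\Q R\Bigr),
\]
and similarly for $G$. The fibres of our diagram are $\Sigma D\to B\Ga^{\mathrm{alg}}\leftarrow B(r\Z)$. For each of them, the inner limit is computed by tensoring the cochain complex of $\mathcal O$ with $M$. Now $H^*(B\Ga^{\mathrm{alg}},\mathcal O)$ has a basis consisting of $1$ and the class of the identity cocycle in degree one \cite[I.4]{Jan}. This basis restricts to a basis on $\Sigma D$ and on $B(r\Z)$. Hence $\bT_\varphi(f_0;M)=0$.

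Next let $A'$ be an algebra with $B=\pi_0A'/J'$ for a nilpotent ideal $J'$, and let $f\in F(A')$ lift $f_0$. Every discrete $A'$-module $M$ has a finite filtration whose quotients are $B$-modules. So $\bT_\varphi(f;M)=0$ as well. For $B=\pi_0A/J$, apply Lemma \ref{lem:lift} along the quotients $\pi_0A/J^i$ and then along the Postnikov tower of $A$. By nilcompleteness we get
\[
F(A)\times_{F(B)}Z(B)\cong G(A)\times_{G(B)}Z(B).
\]
Taking the colimit over $J$ proves the first assertion.

Finally suppose that $\X$ is discrete on discrete algebras, and take $r=1$. For discrete $B$ we have $\LL\X(B)=\X(B)=\T\X[-1](B)$. So the completions are the whole of $\LL\X$ and $\T\X[-1]$.
\end{proof}

\section{The Exponential Map}\label{sec:exp}

We return to complex analytic geometry, and $\Ga$ now denotes the complex Lie group $\C$. The inclusions $D\subset\Ga\supset\Z$ give pointed maps
\[
\Sigma D\xrightarrow{\ \delta\ }B\Ga\xleftarrow{\ \iota\ }B\Z=S^1.
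\]
In this section we show that Artin stacks cannot distinguish $\Sigma D$ from $B\Ga$.

\subsection{A non-linear Poincar\'e lemma}
Let $S$ be a classical Stein space and $O\subset S\times\C$ an open subspace. Let $p,a\colon O\times D\to O$ be the projection and the map $(s,z,\epsilon)\mapsto(s,z+\epsilon)$. Denote by $P_O$ the pushout of stacks $O\amalg_{p,O\times D,a}O$. Put $P=P_\C$, so that $P_{S\times\C}=S\times P$. Informally, a map out of $P_O$ is a map out of $O$ with a null-homotopy of its derivative in $z$.

\begin{lemma}\label{lem:descent}
The map $\delta$ is the geometric realisation of a simplicial map which in degree $m$ is the projection $\Ga^m\times P\to\Ga^m$.
\end{lemma}

\begin{proof}
Colimits of stacks are stable under pullback. Pulling back $\pt\leftarrow D\to\pt$ along $\pt\to B\Ga$ shows that the fibre of $\delta$ is $P$. Now pull back $\delta$ along the \v Cech nerve $\Ga^\bullet$ of $\pt\to B\Ga$. Each map $\Ga^m\to B\Ga$ factors through $\pt$.
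\end{proof}

The next proposition is a statement of Riemann-Hilbert type for the line. For results of this kind with Tannakian targets, see \cite{HP}. We argue by induction on an atlas.

\begin{proposition}\label{prop:poincare}
Let $Y$ be a classical Artin stack and $S$ a classical Stein space. Then $Y(S)\to\Map(S\times P,Y)$ is an equivalence.
\end{proposition}

\begin{proof}
Consider the truncated sheaf on $S\times\C$ given by
\[
\mathcal F(O)=\Map(P_O,Y)=Y(O)\times_{Y(O\times D)}Y(O).
\]
There is a natural map $\pr^{-1}(Y|_S)\to\mathcal F$, where $Y|_S$ is the sheaf defined by $Y$ on the topological space $S$. Pullback of sheaves along $\pr\colon S\times\C\to S$ is fully faithful, by homotopy invariance \cite[Section A.2]{HA}. So it suffices to show that this map is an equivalence on stalks.

Fix $o=(s,z)$. Write $\Psi(Y)=Y(S)_s$ and $\Phi(Y)=\mathcal F_o$ for the two stalks. Both functors preserve finite limits and disjoint unions. We use induction on the geometric level of $Y$. If $Y$ is a Stein space, $\Phi(Y)$ is the set of germs $O\to Y$ whose local coordinates are killed by $\partial_z$. These are the germs pulled back from $S$.

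In general let $W=\coprod W_i\to Y$ be an atlas. The terms of its \v Cech nerve $W_\bullet$ are disjoint unions of stacks of lower level, so $\Psi(W_\bullet)\cong\Phi(W_\bullet)$. Also $\Psi(Y)=|\Psi(W_\bullet)|$. It remains to show that $\Phi(W)\to\Phi(Y)$ is surjective on $\pi_0$, for then $\Phi(Y)=|\Phi(W_\bullet)|$.

A point of $\Phi(Y)$ consists of germs $\gamma_1,\gamma_2\colon O\to Y$ and a homotopy $\gamma_1p\simeq\gamma_2a$. Put $Z_j=O\times_{\gamma_j,Y}W$. The homotopy gives a map $\theta\colon Z_1\times D\to Z_2$ covering $a$, whose restriction $\theta_0\colon Z_1\to Z_2$ is an equivalence over $O$. To lift our point we need germs of sections $\sigma_j\colon O\to Z_j$ with $\theta\circ(\sigma_1\times D)\simeq\sigma_2\circ a$.

The map $Z_1\to O$ is smooth and surjective. So there is a smooth chart $q\colon V\to Z_1$ over $O$, where $V$ is a neighbourhood of $(o,0)$ in $O\times\C^m$. The map $\theta_0q\colon V\to Z_2$ is smooth as well. Hence, near $(o,0)$, the map $\theta\circ(q\times D)$ lifts along $\theta_0q$ to a map $\tilde\theta\colon V\times D\to V$ extending the identity. Since $\tilde\theta$ covers $a$, it has the form
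\[
\tilde\theta(s,z,w,\epsilon)=(s,\,z+\epsilon,\,w+\epsilon\,v(s,z,w)),\qquad v\in\mathcal O_{V,(o,0)}^m.
\]
Embed $S$ locally in a manifold and extend $v$. Cauchy's existence theorem with parameters gives a germ $\sigma\colon O\to\C^m$ with $\sigma(o)=0$ and $\partial_z\sigma=v(s,z,\sigma)$. Its graph $\tilde\sigma\colon O\to V$ satisfies $\tilde\theta\circ(\tilde\sigma\times D)=\tilde\sigma\circ a$. The sections $\sigma_1=q\tilde\sigma$ and $\sigma_2=\theta_0q\tilde\sigma$ have the required property.
\end{proof}

\subsection{Integration}
On a $\Ga$-sheaf $N$, the element $z$ acts by $e^{z\xi}$, where $\xi$ is the derivative of the action at $0$. The complex $R\Gamma(S\times\Sigma D,N)$ is $N(S)\xrightarrow{\xi}N(S)$, in degrees $0$ and $1$. We need a holomorphic case of van Est's theorem. Let $\phi(\lambda)=(e^\lambda-1)/\lambda$, an entire function.

\begin{lemma}\label{lem:vanest}
For a $\Ga$-sheaf $N$, the map $\delta^*\colon C^\bullet(\Ga,N)\to R\Gamma(S\times\Sigma D,N)$ is an equivalence. Under it, $\iota^*$ becomes the map
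\[
(\mathrm{id},\phi(\xi))\colon\bigl[N(S)\xrightarrow{\ \xi\ }N(S)\bigr]\longrightarrow\bigl[N(S)\xrightarrow{e^\xi-1}N(S)\bigr].
\]
\end{lemma}

\begin{proof}
Let $N'$ be a coherent sheaf on a Stein space $S'$. Then $R\Gamma(S'\times P,N')$ is the fibre of $\partial_z$ on the space of entire functions with values in $N'(S')$. By termwise integration this is $N'(S')$. Taking $S'=S\times\Ga^m$ and using Lemma \ref{lem:descent} proves the first claim.

On $1$-cocycles, $\delta^*$ is the derivative at $0$. It has a section, which is the identity in degree $0$ and in degree $1$ sends $v$ to the cocycle $z\mapsto\int_0^ze^{w\xi}v\,dw$. The value of this cocycle at $1$ is $\phi(\xi)v$.
\end{proof}

\begin{theorem}\label{thm:lie}
For every Artin stack $\X$, the map $\delta^*\colon\uMap(B\Ga,\X)\to\T\X[-1]$ is an equivalence.
\end{theorem}

\begin{proof}
On classical Stein spaces this follows from Lemma \ref{lem:descent} and Proposition \ref{prop:poincare}, applied to the spaces $S\times\Ga^m$. The complex $\mathcal H$ in \eqref{eq:tangent} is bounded below, and Lemma \ref{lem:vanest} applies to each of its cohomology sheaves. Hence $\bT_{\delta^*}(f;M)=0$ over classical Stein spaces. We conclude by Proposition \ref{prop:criterion}(1) with $k=\infty$.
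\end{proof}

\begin{definition}
The \emph{exponential map} of $\X$ is $\exp=\iota^*\circ(\delta^*)^{-1}\colon\T\X[-1]\to\LL\X$.
\end{definition}

It is natural in $\X$, and it lies over $\X$ because $\delta$ and $\iota$ are pointed. A point $(x,\xi)$ of $\T\X[-1]$ gives a homomorphism $\Ga\to G_x$ whose restriction to $D$ is $\xi$. So if $G_x$ is a Lie group, $\exp$ induces its usual exponential $\mathfrak g_x\to G_x$.

\section{Resonance}\label{sec:resonance}

In this section we add the twisted sectors, and find where the resulting maps to $\LL\X$ are \'etale.

\subsection{A simplicial stack over the loop stack}
Let $\Gamma_r=\Ga\times C_r$, and embed $\Z$ in it by $1\mapsto\ee=(1,1)$. Then $\Gamma_r/\Z=\C/r\Z$. Let $A_r^n$ be the pushout in abelian groups of $n+1$ copies of $\Gamma_r$ under $\Z$:
\[
A_r^n=\Gamma_r^{n+1}\big/\bigl\{(m_i)\in\Z^{n+1}:\textstyle\sum m_i=0\bigr\}\;\cong\;\Ga\times C_r\times(\C/r\Z)^n.
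\]
The isomorphism sends $(\gamma_0,\dots,\gamma_n)$ to $(\sum\gamma_i,[\gamma_1],\dots,[\gamma_n])$. We again write $\ee$ for the image of $1\in\Z$. The groups $A_r^\bullet$ form a cosimplicial Lie group under $\Z$, and for $r\mid r'$ there are compatible surjections $A_{r'}^\bullet\to A_r^\bullet$. Put
\[
E_{n,r}=\uMap(BA_r^n,\X),\qquad E_n=\colim_rE_{n,r}.
\]
Then $E_\bullet$ is a simplicial stack over $\LL\X$, natural in $\X$. Since $B\Z\to BA_r^\bullet$ is a map of group stacks, the whole diagram is $S^1$-equivariant. The functor $\uMap(D,-)$ commutes with filtered colimits, as one sees on stalks. So Theorem \ref{thm:lie} gives
\[
E_n\cong\T(\II_n\X)[-1].
\]
The map $E_{0,1}\to\LL\X$ is $\exp$.

\begin{lemma}\label{lem:geometric}
The classical stack $t_0E_{n,r}$ is Artin.
\end{lemma}

\begin{proof}
We work with classical stacks. It suffices to show that $\uMap(BA,-)$ preserves Artin stacks for $A=\Ga$, $C_r$ and $\Gm$. Let $Y$ be Artin, with $m$-truncated values. The functor $\uMap(D,-)$ preserves complex spaces, finite limits and smooth surjections, and hence Artin stacks. So $\uMap(B\Ga,Y)=\uMap(\Sigma D,Y)$ is Artin.

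The stack $\uMap(BC_r,Y)$ is a limit of copies of $Y$ indexed by the space $BC_r$. The exponential sequence gives a map $B\Gm\to K(\Z,2)$ with fibre $B\Ga$. So $\uMap(B\Gm,Y)$ is a limit of copies of $\uMap(B\Ga,Y)$ indexed by the space $K(\Z,2)$. Both indexing spaces are CW complexes with finite skeleta. A limit of $m$-truncated objects over a CW complex agrees with the limit over its $(m+1)$-skeleton. Both limits are therefore finite limits of Artin stacks.
\end{proof}

\subsection{Non-resonant loci}
The \emph{weights} of a finite-dimensional representation of an abelian group are the characters which occur as its composition factors.

\begin{definition}
A character $\chi\colon A_r^n\to\C^\times$ is \emph{resonant} if $\chi\ne1$ and $\chi(\ee)=1$. An $A_r^n$-sheaf is \emph{non-resonant} if none of its fibres has a resonant weight. Let $0\le k\le\infty$. A point $BA_r^n\to\X$ of $E_{n,r}$ above $x$ is \emph{$k$-non-resonant} if $H^q(\bT_x)$ is non-resonant for all $q\le k$. We denote by $\UU^k_{n,r}\subset E_{n,r}$ the substack of those families all of whose points are $k$-non-resonant, and put $\UU_n^k=\colim_r\UU^k_{n,r}$ and $\UU_n=\UU_n^\infty$.
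\end{definition}

The $n+1$ copies of $\Gamma_r$ generate $A_r^n$ and all contain $\ee$. So a character is resonant exactly when its restriction to one of these copies is. It follows that a point of $E_{n,r}$ is $k$-non-resonant exactly when all its vertices are, and $\UU^k_{\bullet,r}$ is a simplicial substack. The condition is unchanged when $r$ is replaced by a multiple.

Write $A=A_r^n=\Ga\times R$, where $R=C_r\times(\C/r\Z)^n$. Let $N$ be an $A$-sheaf, $\xi$ the generator of the action of $\Ga$, and $\Pi$ the average over the maximal compact subgroup of $R$. Then $\Pi$ is the projector onto $N^R$. Define an endomorphism of $N$ by
\begin{equation}\label{eq:u}
u=\phi(\xi)\,\Pi+(\ee-1)(1-\Pi).
\end{equation}

\begin{lemma}\label{lem:u}
The endomorphism $u$ is invertible if and only if $N$ is non-resonant. The fibre of $C^\bullet(A,N)\to C^\bullet(\Z,N)$ has cohomology $\ker(u)(S)$ in degree $1$, $\coker(u)(S)$ in degree $2$, and zero in the other degrees.
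\end{lemma}

\begin{proof}
Let $\chi$ be a weight of a fibre of $N$, with $\chi(z)=e^{\lambda z}$ on $\Ga$. The corresponding eigenvalue of $u$ is $\phi(\lambda)$ if $\chi|_R=1$, and $\chi(\ee)-1$ otherwise. In both cases it vanishes exactly when $\chi$ is resonant. An endomorphism of a coherent sheaf which is invertible on all fibres is surjective, and hence invertible. This proves the first claim.

On holomorphic functions on $R$, averaging over the maximal compact subgroup extracts the constant term of the expansion in characters. It is therefore invariant under all of $R$. The usual averaging homotopy shows that the holomorphic cohomology of $R$ is the space of invariants, placed in degree $0$. Applying this over each $S\times\Ga^m$ gives $C^\bullet(A,N)\cong C^\bullet(\Ga,N^R)$. On the summand $N^R$, the second claim now follows from Lemma \ref{lem:vanest}. On the summand $\ker\Pi$ the source is zero, and the target is the two-term complex with differential $\ee-1$.
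\end{proof}

\begin{lemma}\label{lem:open}
\begin{enumerate}
\item The substack $\UU^k_{n,r}\subset E_{n,r}$ is open if $k<\infty$. It is open for $k=\infty$ if the cotangent complex of $\X$ is perfect.
\item Let $S$ be a classical Stein space, $f\in\UU^k_{n,r}(S)$, and $M$ a coherent sheaf. Then $N^q(f;M)$ is non-resonant for $q\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By passing to vertices we may assume $n=0$. We may also assume $k<\infty$, since the fibres of a perfect complex locally have cohomology in a fixed finite range. Let $f\in E_{0,r}(S)$ lie over $x\colon S\to\X$, with $S$ classical, and suppose that $f$ is $k$-non-resonant at $s$.

On a Stein neighbourhood of $s$, represent $\bL_x$ by a bounded above complex of finite free modules, with $F_q$ in degree $-q$. After removing contractible summands near $s$, we may assume that $F_{q+1}\to F_q$ vanishes at $s$ for $q\le k$. Restricting the action to $D\subset\Ga$ and to the generator of $C_r$ gives endomorphisms $\xi$ and $t$ of $\bL_x$. Represent them by chain maps. Define a chain map $\tilde u$ by formula \eqref{eq:u}, with $\frac1r\sum_{j=0}^{r-1}t^j$ in place of $\Pi$ and $te^\xi$ in place of $\ee$.

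For $q\le k$, the fibre of $F_q$ at $s$ is the dual of $H^q(\bT_{x(s)})$. Resonance is invariant under $\chi\mapsto\chi^{-1}$, so $\tilde u$ is invertible on this fibre by Lemma \ref{lem:u}. After shrinking $S$, it is invertible on each of the finitely many non-zero $F_q$ with $q\le k$. By the Cayley-Hamilton theorem its inverse is a polynomial in $\tilde u$ with coefficients in $\mathcal O(S)$.

Hence, for every $M$, precomposition with $\tilde u$ is invertible on the subquotient $N^q(f;M)$ of $\mathcal Hom(F_q,M)$. The induced operator is the operator $u$ for the action of $\Gamma_r$ on $N^q(f;M)$ composed with inversion. By Lemma \ref{lem:u}, $N^q(f;M)$ is non-resonant on this neighbourhood of $s$. This proves (2). Taking for $M$ the residue fields at nearby points proves (1).
\end{proof}

\begin{proposition}\label{prop:etale}
Let $\varphi\colon E_{n,r}\to\LL\X$ be the restriction map.
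\begin{enumerate}
\item It induces an equivalence of tangent complexes at a point if and only if that point is $\infty$-non-resonant.
\item If $\UU^k_{n,r}$ is open in $E_{n,r}$, then $\UU^k_{n,r}\to\LL\X$ is $k$-\'etale.
\end{enumerate}
\end{proposition}

\begin{proof}
Filter the complex $\mathcal H$ of \eqref{eq:tangent} by its truncations. By Lemma \ref{lem:u}, the resulting spectral sequence for $\bT_\varphi(f;M)$ has two adjacent columns. It gives exact sequences
\[
0\to\coker(u|N^{m-2})(S)\to H^m\bT_\varphi(f;M)\to\ker(u|N^{m-1})(S)\to0,
\]
where $N^q=N^q(f;M)$. Taking $S=\pt$ and $M=\C$ proves (1). If $f\in\UU^k_{n,r}(S)$, then the outer terms vanish for $m\le k+1$ by Lemma \ref{lem:open}(2). So (2) follows from Lemma \ref{lem:geometric} and Proposition \ref{prop:criterion}(2).
\end{proof}

\section{Geometric HKR for Analytic Artin Stacks}\label{sec:main}

By Proposition \ref{prop:etale} and Lemma \ref{lem:points}, what remains is a computation on points. In this section we carry it out, prove the main theorems, and give examples.

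\subsection{Decompositions of a loop}
Fix a point $x$ of $\X$ and a loop $\gamma\colon S^1\to\X$ based at $x$, with class $g\in G_x(\pt)$.

\begin{lemma}\label{lem:exist}
If $\X$ has algebraic isotropy, then $\gamma$ is equivalent to the image of a point of $\UU^\infty_{0,r}$ for some $r$.
\end{lemma}

\begin{proof}
As in \cite[Section 4.1]{Kin}, consider the Zariski closure $H\subset G_x$ of the group generated by $g$. It is commutative. Let $m$ be the number of its components. The exponential of the identity component is surjective, so $g^m=\exp(m\xi)$ for some $\xi\in\mathrm{Lie}(H)$. Then $t=g\exp(-\xi)$ satisfies $t^m=1$ and fixes $\xi$.

We first lift $t$ to a pointed map $y\colon BC_r\to\X(\pt)$ for some multiple $r$ of $m$. The space $\X(\pt)$ is truncated, so there are finitely many successive obstructions. They lie in the groups $H^{i+1}(C_r,\pi_i(\X(\pt),x))$ with $i\ge2$. The colimit of these groups over $r$ is the cohomology of $\widehat\Z$ with coefficients in a discrete module. This vanishes in degrees $\ge3$, as $\widehat\Z$ has strict cohomological dimension $2$ \cite[I.3.2]{Serre}. So each obstruction vanishes after enlarging $r$.

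The fibre of $E_{0,r}(\pt)=\T(I^{(r)}\X)[-1](\pt)$ over $y$ is $(\Omega^\infty\bT_x[-1])^{hC_r}$. Its set of components is $\mathfrak g_x^{\,t}$. Thus $\xi$ gives a map $f\colon B\Gamma_r\to\X$ which induces $\rho(z,j)=\exp(z\xi)t^j$ on fundamental groups. As $\rho(\ee)=g$, the restriction of $f$ to $S^1$ is homotopic to $\gamma$.

Each weight of $H^q(\bT_x)$ has the form $\chi\circ\rho$, with $\chi$ an algebraic character of $H$. If $\chi(g)=1$, then $\chi=1$ by Zariski density. So no weight is resonant.
\end{proof}

For special $\X$, let $\mathcal D_{n,r}^k(g)$ be the set of holomorphic homomorphisms $\rho\colon A_r^n\to G_x$ such that $\rho(\ee)=g$ and $H^q(\bT_x)$ is non-resonant for $q\le k$.

\begin{lemma}\label{lem:fibre}
If $\X$ is special, the fibre of $\UU^k_{n,r}(\pt)\to\LL\X(\pt)$ over $\gamma$ is the discrete set $\mathcal D^k_{n,r}(g)$.
\end{lemma}

\begin{proof}
Write $A=A_r^n$, and let $Y\subset t_0\X$ be the image of $x\colon\pt\to t_0\X$. Every extension of $\gamma$ to $BA$ factors through $Y$. The stack $Y$ has a finite Postnikov tower $(Y_i)$ with $Y_1=BG_x$. The extensions of $S^1\to Y_1$ to $BA$ form the set of homomorphisms $\rho\colon A\to G_x$ with $\rho(\ee)=g$. Non-resonance depends only on $\rho$.

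Let $\rho\in\mathcal D^k_{n,r}(g)$ and $i\ge2$, and let $\psi\colon BA\to Y_{i-1}$ be an extension inducing $\rho$. The map $Y_i\to Y_{i-1}$ is a gerbe banded by $V=\pi_i(\X,x)$ with its action of $G_x$ \cite[Section 7.2.2]{HTT}. So the lifts of $\psi$ to $Y_i$ form the space of null-homotopies of a point of $\Omega^\infty(C^\bullet(A,V)[i+1])$. The lifts of $\psi|_{S^1}$ form the space of null-homotopies of its image in $\Omega^\infty(C^\bullet(\Z,V)[i+1])$.

By \eqref{eq:Lie}, $V\cong H^{-i}(\bT_x)$ as a representation, and this is non-resonant. By Lemma \ref{lem:u} the two spaces of lifts are equivalent. Hence the lift over $S^1$ given by $\gamma$ has a contractible space of extensions. Induction on $i$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:commute}
If $\X$ is special, restriction to the vertices is a bijection $\mathcal D^k_{n,r}(g)\to\mathcal D^k_{0,r}(g)^{n+1}$.
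\end{lemma}

\begin{proof}
The map is injective because the copies of $\Gamma_r$ generate $A_r^n$. For surjectivity, it suffices to show that any two elements $\rho,\rho'\in\mathcal D^k_{0,r}(g)$ have commuting images. Indeed, the product of $n+1$ elements is then a homomorphism which factors through $A_r^n$, and it is non-resonant because its vertices are.

Let $\xi'\in\mathfrak g_x$ be the derivative of $\rho'$. It is fixed by $g=\rho'(\ee)$. The representation $\mathfrak g_x=H^{-1}(\bT_x)$ is non-resonant for $\rho$. By Lemma \ref{lem:u}, its $\rho(\Gamma_r)$-invariants equal its $g$-invariants. So $\rho(\Gamma_r)$ fixes $\xi'$, and hence commutes with $\rho'(\Ga)$. It also commutes with $\rho'(\ee)=\rho(\ee)$. Since $\Ga$ and $\ee$ generate $\Gamma_r$, the images commute.
\end{proof}

\subsection{The HKR theorem}

\begin{theorem}\label{thm:main}
Let $\X$ be a derived complex analytic Artin stack and $0\le k\le\infty$. If $k=\infty$, assume that the cotangent complex of $\X$ is perfect or that all $G_x$ are finite. Then $\UU^k_n$ is open in $\T(\II_n\X)[-1]$ and $k$-\'etale over $\LL\X$. Moreover, the following hold in stacks on $k$-truncated Stein spaces.
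\begin{enumerate}
\item If $\X$ has algebraic isotropy, then $\UU^k_0\to\LL\X$ is an epimorphism.
\item If $\X$ is special, then $\UU^k_\bullet$ is the \v Cech nerve of $\UU^k_0\to\LL\X$.
\item If both hypotheses hold, then $|\UU^k_\bullet|\to\LL\X$ is an $S^1$-equivariant equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that the $G_x$ are finite. Every weight then factors through $\pi_0(A_r^n)=C_r$, which is generated by $\ee$. So no weight is resonant, and $\UU^k_{n,r}=E_{n,r}$. In the other cases $\UU^k_{n,r}$ is open by Lemma \ref{lem:open}. In all cases it is $k$-\'etale over $\LL\X$ by Proposition \ref{prop:etale}. Both properties pass to the colimit over $r$.

Part (1) follows from Lemmas \ref{lem:exist} and \ref{lem:points}. For (2), consider the map
\[
\UU^k_{n,r}\longrightarrow\UU^k_{0,r}\times_{\LL\X}\dots\times_{\LL\X}\UU^k_{0,r}
\]
given by the $n+1$ vertices. Both sides are $k$-\'etale over $\LL\X$, so the map is $k$-\'etale. It is an equivalence on points by Lemmas \ref{lem:fibre} and \ref{lem:commute}. By Lemma \ref{lem:points} it is an equivalence. Now take the filtered colimit over $r$.

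Part (3) holds because the target of an epimorphism is the realisation of its \v Cech nerve. The substacks $\UU^k_n$ are defined by conditions on equivalence classes of points, so they are stable under the connected group $S^1$.
\end{proof}

Theorem \ref{thm:C} is the case $k=\infty$. Under both its hypotheses, descent gives an $S^1$-equivariant equivalence of algebras $R\Gamma(\LL\X,\mathcal O)\cong\mathrm{Tot}\,R\Gamma(\UU_\bullet,\mathcal O)$.

\begin{corollary}
If $\X$ is a derived complex analytic Deligne-Mumford $1$-stack with finite stabilisers, then $\T(\II_0\X)[-1]\to\LL\X$ is an equivalence.
\end{corollary}

\begin{proof}
Here $\UU_0=\T(\II_0\X)[-1]$ is \'etale over $\LL\X$. The set $\mathcal D^\infty_{0,r}(g)$ has exactly one element when $g^r=1$. Apply Lemmas \ref{lem:fibre} and \ref{lem:points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) is Proposition \ref{prop:etale}(1) for $n=0$ and $r=1$.

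Suppose that the conditions in (2) hold. All weights are then trivial, so $\exp$ is \'etale by Proposition \ref{prop:etale}(2). The adjoint action of $G_x$ is unipotent, so $G_x$ is a simply connected nilpotent Lie group. Its exponential is therefore bijective, and each set $\mathcal D^\infty_{0,1}(g)$ has one element. By Lemmas \ref{lem:fibre} and \ref{lem:points}, $\exp$ is an equivalence.

Conversely, suppose that $\exp$ is an equivalence, and compare the fibres over $x$. On a classical Stein space $S$ we get $\Omega_x\X(S)\cong\Omega^\infty(\bT_x[-1]\otimes\mathcal O(S))$ as pointed spaces. Hence $\pi_i(\X,x)$ is the vector group $H^{-i}(\bT_x)$ for $i\ge2$. Also $G_x$ is represented by the manifold $\mathfrak g_x$, so it is a contractible complex Lie group. Applying (1) to all complex multiples of $\xi\in\mathfrak g_x$ shows that $\xi$ acts nilpotently on each $H^q(\bT_x)$. By Engel's theorem $G_x$ acts unipotently.
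\end{proof}

\subsection{Examples}\label{subsec:examples}

\begin{example}
Let $\X=BG$ for an algebraic group $G$. Then $\T(\II_0\X)[-1]$ is the disjoint union of the stacks $\mathfrak g^t/Z_G(t)$ over the conjugacy classes of torsion elements $t$, and the map to $G/G$ is $(t,\xi)\mapsto t\exp(\xi)$. The groupoid relates the non-resonant pairs $(t,\xi)$ and $(t\exp(-\eta),\xi+\eta)$, where $\eta/2\pi i$ is a rational cocharacter commuting with $t$ and $\xi$. Twisted sectors are needed even when $G$ is connected. For instance, $\bigl(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\bigr)$ is not an exponential in $\mathrm{SL}_2$.
\end{example}

\begin{example}[Perfectness]
Let $Y=\Spec\C[a,b]/(a,b)^2$ and $\X=[Y/\Gm]$, for the scaling action. This stack is special and has algebraic isotropy. By Koszul duality, the shifted tangent complex of $Y$ at its point is the free graded Lie algebra on two odd generators. So for every $q\ge0$ the space $H^q(\bT_x)$ is non-zero, of weight $q+1$ up to sign. The point $(x,\lambda)$ of $\T\X[-1]$ is therefore resonant exactly when $\lambda\in2\pi i\Q\setminus\{0\}$. Thus $\UU_0$ is not open, and $\exp$ is not \'etale on any neighbourhood of the zero section. The truncation in Theorem \ref{thm:main} cannot be avoided here.
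\end{example}

\begin{example}[Algebraic isotropy]
Let $\Z$ act on $\C^2$ through $h(a,b)=(b,a+b^2)$, and let $\X=[\C^2/\Z]$. This stack is smooth and special. The derived fixed locus of $h$ is the double point $\Spec\C[b]/b^2$, and this is the formal neighbourhood of the loop $(0,h)$ in $\LL\X$. We claim that it is not the formal neighbourhood of a point $(y,\xi)$ of $\T\mathcal Y[-1]$ for \emph{any} Artin stack $\mathcal Y$.

The tangent complex of the double point has cohomology $\C$ in degrees $0$ and $1$, and no other. The tangent complex at $(y,\xi)$ is the fibre of $\xi$ acting on $\bT_y$. If $\xi\ne0$, it has non-zero $H^{-1}$, because $\xi$ annihilates itself. If $\xi=0$, it is $\bT_y\oplus\bT_y[-1]$, which forces $\bT_y=\C$ in degree $0$. Then $\mathcal Y$ is unobstructed at $y$, and the zero section extends the non-zero tangent vector to all orders. In the double point this vector does not extend to second order.
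\end{example}

\begin{example}[Higher isotropy]\label{ex:higher}
Let $\X$ be the constant stack $K(\Q,4)$. It has zero cotangent complex and algebraic isotropy, but it is not special. A map $BA\to\X$ is a map from the topological classifying space of $A$ to $K(\Q,4)$. Hence $\UU_0(\pt)=K(\Q,4)$, while $\LL\X(\pt)=K(\Q,4)\times K(\Q,3)$. So the space of points of $\UU_0\times_{\LL\X}\UU_0$ is connected. But $\pi_0\UU_1(\pt)=H^4(\mathbb{CP}^\infty,\Q)=\Q$. Thus $\UU_\bullet$ is not the \v Cech nerve.
\end{example}

\section{Further Directions}

\subsection{Non-Archimedean Fields}
Theorems \ref{thm:B} and \ref{thm:C} do not carry over to algebraic or non-Archimedean geometry. For $\X=B\Gm$, a map $\T\X[-1]\to\LL\X$ over $\X$ restricts to a map $\mathbb A^1\to\Gm$, and in those settings every such map is constant. There we have proved only the formal statement, Theorem \ref{thm:A}. Over a non-Archimedean field of characteristic zero one may ask for the largest neighbourhood of the zero section on which the formal equivalence converges. We have not addressed this.

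\subsection{Relations for Higher Stacks}
Suppose that $\X$ has perfect cotangent complex and algebraic isotropy, but is not special. Theorem \ref{thm:main} still gives the \'etale covering $\UU_0\to\LL\X$. By Example \ref{ex:higher}, its \v Cech nerve is in general not described by rational cocharacters alone. We do not know a uniform description of it in terms of shifted tangent stacks.

\end{document}
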